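# Minimal tensor products of subspaces of $C^*(F_\infty)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\ell_1^n$ be the span of $n$ free unitary generators of the full $C^*$-algebra $C^*(F_\infty)$. We show that the completely bounded distance from $\ell_1^n\otimes_{\min}\ell_1^n$ to the subspaces of $C^*(F_\infty)$ is of order $\sqrt n$, which is the largest order possible. Hence the class of operator spaces that embed locally into $C^*(F_\infty)$ is not stable under the minimal tensor product.

The same estimate holds for every $C^*$-tensor norm. In particular $C^*(F_2\times F_2)$ does not embed locally into $C^*(F_\infty)$, with any distortion. For the operator Hilbert space $OH_n$ the exact order is $n^{1/4}$.

**Plan.**

0. Introduction and background.
1. Almost commuting Gaussian matrices.
2. An inequality for commuting families.
3. The distance to the subspaces of $C^*(F_\infty)$.
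4. Applications to $C^*$-algebras and groups.

## §0. Introduction and background.

Let $\mathscr C=C^*(F_\infty)$, with free unitary generators $z_1,z_2,\dots$. For a finite dimensional operator space $E$, put
$$d_f(E)=\inf\{d_{cb}(E,F)\mid F\subset\mathscr C\}.$$
For an arbitrary operator space $X$, let $d_f(X)$ be the supremum of $d_f(E)$ over its finite dimensional subspaces. One says that $X$ *embeds locally into* $\mathscr C$ if $d_f(X)=1$.

This constant was introduced in [JP], where it is shown that $B(\ell_2)$ does not embed locally into $\mathscr C$. The class of spaces that do embed is nevertheless large. It contains the exact $C^*$-algebras, the $C^*$-algebras with the local lifting property (LLP), and $OH$. For finite dimensional spaces it is stable under duality [JP], and Harcharras [Ha] proved that it is stable under the Haagerup tensor product and under complex interpolation. It is also stable under the minimal tensor product with an exact algebra (see [R2]).

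To our knowledge, stability under the minimal tensor product in general has remained open. Equivalently, does $\mathscr C\otimes_{\min}\mathscr C$ embed locally into $\mathscr C$? We show that it does not. With $\ell_1^n={\rm span}(z_1,\dots,z_n)$, we prove
$$c\sqrt n\le d_f(\ell_1^n\otimes_{\min}\ell_1^n)\le\sqrt n,\qquad c\,n^{1/4}\le d_f(OH_n\otimes_{\min}OH_n)\le n^{1/4},$$
where $c>0$ is a numerical constant. The first estimate remains true when $\ell_1^n\otimes\ell_1^n$ is normed inside $\mathscr C\otimes_\alpha\mathscr C$, for any $C^*$-norm $\alpha$.

The closest earlier results are recent. Ioana [I2] and Roydor [R1] proved that $C^*(F_2\times F_2)$ fails the LLP, and Roydor [R3] extended this to all tensor products of two separable unital non-nuclear $C^*$-algebras. Failure of the LLP does not decide our question, since $C^*_\lambda(F_2)$ fails the LLP and does embed locally into $\mathscr C$. Conversely, our theorem gives the failure of the LLP for $C^*(F_2\times F_2)$, with the optimal order for the lifting constants.

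In [R2], Roydor showed that local embeddability forces representations with an amenable trace to lift locally. He deduced that $C^*(SL_3(\mathbb Z))$ and some other full group algebras do not embed locally into $\mathscr C$. Lemma 3.1 below is a quantitative criterion of the same kind.

Our main task is to construct matrices $U_1,\dots,U_n,V_1,\dots,V_n$ whose joint distribution is close to that of two commuting circular systems, but which satisfy
$$\Big\|\sum_{i,j}u_iv_j\otimes U_iV_j\Big\|\le Cn^{3/2}$$
whenever the contractions $u_i$ commute with the contractions $v_j$ and their adjoints. The idea of combining a spectral gap with operators on a long tensor product, so as to obtain almost commuting matrices far from commuting ones, is due to Ioana [I1]. The sharp inequality above is the new ingredient. It is proved in §1 and §2.

We now collect the facts that we use. For operator spaces we refer to [P1]. For a finite family $x=(x_i)$ of operators we write
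$$\rho(x)=\max\Big\{\Big\|\sum x_i^*x_i\Big\|^{1/2},\Big\|\sum x_ix_i^*\Big\|^{1/2}\Big\}.$$
Every linear map on $\ell_1^n$ sending the $z_i$ to contractions is completely contractive.

If $(T_i)$ is an orthonormal basis of $OH_n$, then $\|\sum T_i\otimes\overline{T_i}\|=1$ and $\rho(T)=n^{1/4}$. The map $T_i\mapsto x_i$ has c.b. norm $\|\sum x_i\otimes\overline{x_i}\|^{1/2}$.

We write $d_{SK}(E)$ for the exactness constant of $E$. One has $d_{SK}(E)\le(\dim E)^{1/2}$, and $d_{SK}(OH_n)\le d_{cb}(OH_n,R_n\cap C_n)\le n^{1/4}$. Since $M_k(\mathscr C)$ has the LLP, it embeds locally into $\mathscr C$, and therefore
$$d_f(E\otimes_{\min}F)\le d_{SK}(E)\,d_f(F).\tag{0.1}$$

For $E\subset B(H)$ and $F\subset B(K)$, let $\|\cdot\|_M$ be the norm induced on $E\otimes F$ by $B(H)\otimes_{\max}B(K)$.

**Proposition 0.1** ([JP, §4]).

1. *The norm $\|\cdot\|_M$ depends only on the operator space structures, and $\|(a\otimes b)t\|_M\le\|a\|_{cb}\|b\|_{cb}\|t\|_M$.*
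2. *We have $d_f(X)\le\lambda$ if and only if $\|t\|_M\le\lambda\|t\|_{\min}$ for all $t\in X\otimes B(\ell_2)$. In that case the same inequality holds on $X\otimes F$ for every $F$.*
3. *We have $d_f(E^*)=d_f(E)$ when $\dim E<\infty$, and $d_f(OH)=1$.*

Let $\mathcal M$ be a von Neumann algebra in standard form, with conjugation $J$. For a finite family $x=(x_i)$ contained in $\mathcal M$, or contained in $\mathcal M'$, put
$$[x]=\sum x_iJx_iJ,\qquad |x|=\|[x]\|^{1/2}.$$
On the Haagerup space $L_2(\mathcal M)$ we have $[x]\xi=\sum x_i\xi x_i^*$ for $x$ in $\mathcal M$. If $\mathcal M=B(H)$, then $[x]=\sum x_i\otimes\overline{x_i}$. We always have $|x|\le\rho(x)$. The family of adjoints gives $[x]^*$, and the family of products $(x_iy_j)$ gives $[x][y]$.

The following form of the Cauchy–Schwarz inequality is due to Haagerup (see [H], [P2]).

**Lemma 0.2.** *If $x_i\in\mathcal M$ and $y_i\in\mathcal M'$, then $\|\sum x_iy_i\|\le|x|\,|y|$.*

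**Proof.** Write $y_i=Jh_iJ$, so that $[y]=[h]$. Factor two unit vectors of $L_2(\mathcal M)$ as $\xi=ab$ and $\eta=a'b'$, with $a,b,a',b'$ of norm one in $L_4(\mathcal M)$. Then
$$\Big\langle\sum x_iy_i\xi,\eta\Big\rangle=\sum{\rm tr}\big((a'^*x_ia)(bh_i^*b'^*)\big).$$
Moreover $\sum\|a'^*x_ia\|_2^2=\langle[x](aa^*),a'a'^*\rangle\le|x|^2$. In the same way $\sum\|bh_i^*b'^*\|_2^2\le|h|^2$. ∎

By a *Gaussian matrix* we mean an $N\times N$ matrix whose entries are independent centered complex Gaussian variables of variance $1/N$. We use the inequality of Haagerup and Thorbjørnsen in the following form (see [HT, Theorem 3.3] and [P3]).

**Proposition 0.3.** *There is a numerical constant $\gamma\ge1$ with the following property. If the $G_i$ are independent Gaussian matrices and $a_i\in M_k$ with $k\le e^N$, then*
$$\Big(\mathbb E\Big\|\sum G_i\otimes a_i\Big\|^2\Big)^{1/2}\le\gamma\,\rho(a).$$

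Finally, as $N\to\infty$, independent Gaussian matrices converge in $*$-moments, in probability, to a free circular system $(c_i)$ with $\tau(c_i^*c_i)=1$ (Voiculescu [V]). Their norms tend to $2$. A $*$-moment of $(c_i)$ is the number of non-crossing pairings in which every pair consists of some $c_i$ and its adjoint.

## §1. Almost commuting Gaussian matrices.

Fix $n\ge2$. Choose $0<\varepsilon\le1/(4n)$, and then integers $L,r\ge1$, such that
$$(e/2\varepsilon)^{2\varepsilon}\le2^{1/(8n)},\qquad e^{-\varepsilon L}\le n^{-1/2},\qquad 4^r\ge2n.\tag{1.1}$$
These numbers depend only on $n$. Let $m$ be any multiple of $4n$ so large that
$$4rL\le\varepsilon m,\qquad n^r\le2^{m/(8n)}.\tag{1.2}$$

Let $K=(\mathbb C^n)^{\otimes m}$. We call its tensor factors *sites*. Let $\mathcal W\subset M_n$ be the $n^2$ Weyl unitaries, which form an orthogonal basis for the Hilbert–Schmidt norm. We write $w_s$ for $w\in\mathcal W$ acting at the site $s$.

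On $K\otimes\overline K$ consider
$$E_s=n^{-2}\sum_{w\in\mathcal W}w_s\otimes\overline{w_s},\qquad \nu=\sum_{s=1}^m(1-E_s).$$
The $E_s$ are commuting projections. The range of $E_s$ consists of the vectors whose factor at $s$ is $\Omega=n^{-1/2}\sum_a e_a\otimes\overline{e_a}$. The vectors $(w^*\otimes1)\Omega$ form an orthonormal basis, so
$$n^{-2}\sum_{w\in\mathcal W}(w_s\otimes1)^*E_s(w_s\otimes1)=n^{-2}I.\tag{1.3}$$

An operator $T$ that acts on at most $k$ sites commutes with the remaining $E_s$. Hence it changes the value of $\nu$ by at most $k$:
$$1_{\{\nu>a+k\}}\,T\,1_{\{\nu\le a\}}=0\quad\text{for every }a.\tag{1.4}$$
The same is then true of any sum of such operators.

A *label* $\ell$ is a sequence of $L+1$ pairs $(s,w)$, where $s$ is a site and $w\in\mathcal W$. It determines unitaries $w^0,\dots,w^L$ on $K$, each acting at one site. Let $\Lambda$ be the set of labels, and let $\mathbb E_\ell$ denote the average over $\Lambda$. On the tensor product $K_1\otimes K_2$ of two copies of $K$, put
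$$A_\ell=w^0\otimes(w^1\cdots w^L),\qquad B_\ell=(w^1\cdots w^L)\otimes w^0 .$$

Let $G_{i\ell},G'_{i\ell}$ ($i\le n$, $\ell\in\Lambda$) be independent Gaussian matrices. On $\mathcal H=\mathbb C^N\otimes\mathbb C^N\otimes K_1\otimes K_2$ define
$$U_i=|\Lambda|^{-1/2}\sum_\ell G_{i\ell}\otimes1\otimes A_\ell,\qquad V_i=|\Lambda|^{-1/2}\sum_\ell 1\otimes G'_{i\ell}\otimes B_\ell .$$
For $p=1,2$, let $\nu_p$ be the operator $\nu$ of the copy $K_p$, acting on $\mathcal H\otimes\overline{\mathcal H}$, and let $Q_p=1_{\{\nu_p\le m/n\}}$. The construction is symmetric under the exchange of $(U,K_1)$ and $(V,K_2)$.

**Lemma 1.1.** *There is a numerical constant $C_0\ge1$ such that, for all large $N$, the following hold with probability at least $2/5$.*

1. *$\|[U]\|\le C_0n$ and $\|[V]\|\le C_0n$.*
2. *The operators $1_{\{\nu_2>\varepsilon m\}}[U]$ and $1_{\{\nu_1>\varepsilon m\}}[V]$ have norm at most $C_0\sqrt n$. The same is true with $[U]^*$ and $[V]^*$.*
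3. *For every family of operators $x=(x_1,\dots,x_n)$,*
$$\Big\|\sum x_i\otimes Q_1(U_i\otimes1)\Big\|\le C_0\rho(x),\qquad\Big\|\sum x_i\otimes Q_2(V_i\otimes1)\Big\|\le C_0\rho(x).$$

**Proof.** It is enough to show that the assertions on $U$ hold with probability at least $7/10$.

The operator $P=\mathbb E(G\otimes\overline G)$ is the projection onto the identity matrix. Up to ampliation,
$$\Theta:=\mathbb E[U]=n\,P\otimes(1-\nu_1/m)\otimes(1-\nu_2/m)^L .$$
This operator is self-adjoint and has norm at most $n$. By (1.1), $\|1_{\{\nu_2>\varepsilon m\}}\Theta\|\le\sqrt n$.

We estimate $[U]-\Theta$ by the usual Gaussian decoupling. Write $U_i(G)$ to show the dependence on the family $G=(G_{i\ell})$, and put $\beta(G,\tilde G)=\sum_iU_i(G)\otimes\overline{U_i(\tilde G)}$. If $\tilde G$ is an independent copy of $G$, then $G^\pm=(G\pm\tilde G)/\sqrt2$ are again two independent copies, and
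$$\beta(G,G)-\beta(\tilde G,\tilde G)=\beta(G^+,G^-)+\beta(G^-,G^+).$$
By Jensen's inequality, $\mathbb E\|[U]-\Theta\|\le2\,\mathbb E\|\beta(G,\tilde G)\|$.

We apply Proposition 0.3 conditionally on $\tilde G$. The coefficients are $|\Lambda|^{-1/2}A_\ell\otimes\overline{U_i(\tilde G)}$. Their size is polynomial in $N$, and their $\rho$-norm is $\rho(U(\tilde G))$. A second application gives $\mathbb E\|U_i\|^2\le\gamma^2$. Therefore
$$\mathbb E\|[U]-\Theta\|\le2\gamma\,\mathbb E\rho(U)\le2\gamma^2\sqrt n.\tag{1.5}$$

For (3) we split $U_i$ into a row part and a column part, as one does for free generators in [HP]. Let $s$ be the site of $K_1$ at which $A_\ell$ acts, and put
$$a_\ell=Q_1(1-E_s)(A_\ell\otimes1),\qquad b_\ell=Q_1E_s(A_\ell\otimes1).$$
These are contractions. By the definition of $Q_1$ and by (1.3),
$$\mathbb E_\ell\,a_\ell a_\ell^*=Q_1\nu_1/m\le1/n,\qquad\mathbb E_\ell\,b_\ell^*b_\ell\le n^{-2}.$$
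We have $Q_1(U_i\otimes1)=X_i+Y_i$, where $X_i$ and $Y_i$ are defined like $U_i$ with $a_\ell$ and $b_\ell$ in place of $A_\ell$.

The two families $(|\Lambda|^{-1/2}e_{1i}\otimes a_\ell)_{i,\ell}$ and $(|\Lambda|^{-1/2}e_{i1}\otimes b_\ell)_{i,\ell}$ have $\rho$-norm at most $1$. So Proposition 0.3 gives
$$\mathbb E\Big\|\sum X_iX_i^*\Big\|^{1/2}\le\gamma,\qquad\mathbb E\Big\|\sum Y_i^*Y_i\Big\|^{1/2}\le\gamma.\tag{1.6}$$
On the other hand, for every $x$,
$$\Big\|\sum x_i\otimes(X_i+Y_i)\Big\|\le\rho(x)\Big(\Big\|\sum X_iX_i^*\Big\|^{1/2}+\Big\|\sum Y_i^*Y_i\Big\|^{1/2}\Big).$$

With probability at least $7/10$, each of the three random variables in (1.5) and (1.6) is at most ten times the stated bound on its mean. On this event the assertions on $U$ hold with $C_0=20\gamma^2+1$. ∎

**Proposition 1.2.** *There is a sequence of matrix families $(U^{(k)},V^{(k)})$, each obtained as above and satisfying (1)–(3) of Lemma 1.1, that converges in $*$-moments to $\big((c_i\otimes1)_{i\le n},(1\otimes c_j)_{j\le n}\big)$. Moreover $\|U_i^{(k)}\|,\|V_j^{(k)}\|\le\sqrt{C_0n}$.*

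**Proof.** Fix a word of length $h$ in the $U_i$, the $V_j$ and their adjoints, and let $N\to\infty$ with $m$ fixed. The normalized trace of the word converges in probability to a sum over pairs $(\pi,\pi')$. Here $\pi$ is an admissible non-crossing pairing of the $U$-letters, and $\pi'$ is one of the $V$-letters.

The term indexed by $(\pi,\pi')$ is computed as follows. Give each pair of letters an independent uniform label. Replace the letters by the corresponding $A_\ell$, $B_\ell$ or their adjoints. Then take the expected normalized trace of the product.

A given $A$-label and a given $B$-label use a common site with probability at most $2L/m$. If no such collision occurs, all the $A$-factors commute with all the $B$-factors. The product is then $1$, because both pairings are non-crossing. So each term differs from $1$ by at most $4h^2L/m$. The number of terms is the corresponding moment of $(c_i\otimes1,1\otimes c_j)$.

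Given $k$, choose first $m$ and then $N$ so large that, with probability greater than $3/5$, all moments of length at most $k$ are within $1/k$ of their limits. This event meets the event of Lemma 1.1. The last assertion follows from $\|U_i\|^2\le\|[U]\|$ and the same inequality for $V$. ∎

## §2. An inequality for commuting families.

In this section $(U,V)$ is a fixed family satisfying (1)–(3) of Lemma 1.1. Let $\mathcal M$ be in standard form, and let $u_1,\dots,u_n\in\mathcal M$ and $v_1,\dots,v_n\in\mathcal M'$ be non-zero families. Put
$$\mathcal U=\sum u_i\otimes U_i,\qquad\mathcal V=\sum v_j\otimes V_j .$$
Both $\mathcal M\otimes B(\mathcal H)$ and $\mathcal M'\otimes B(\mathcal H)$ act standardly on $L_2(\mathcal M)\otimes\mathcal H\otimes\overline{\mathcal H}$. By Lemma 0.2,
$$\|\mathcal U\|\le\sqrt{C_0n}\,|u|,\qquad\|\mathcal V\|\le\sqrt{C_0n}\,|v|.\tag{2.1}$$

For a set $S$ of sites of $K_1$, put $E_S=\prod_{s\in S}E_s$. Let $\mathsf E_S$ be the conditional expectation on $\mathcal M\otimes B(\mathcal H)$ given by the normalized partial trace over $S$. It is the average of the conjugations by the Weyl unitaries at these sites.

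We call a projection $p\in\mathcal M\otimes B(\mathcal H)$ *thin on $K_1$* if
$$\|\mathsf E_S(p)\|\le4^{-m/(4n)}$$
for every $S$ that omits at most $2\varepsilon m$ sites of $K_1$. Projections in $\mathcal M'\otimes B(\mathcal H)$ that are thin on $K_2$ are defined in the same way.

**Lemma 2.1.** *The spectral projection of $\mathcal U^*\mathcal U$ for the interval $(4C_0^2\rho(u)^2,\infty)$ is thin on $K_1$. The spectral projection of $\mathcal V\mathcal V^*$ for $(4C_0^2\rho(v)^2,\infty)$ is thin on $K_2$.*

**Proof.** Let $q=m/(4n)$, and let $S$ omit at most $2\varepsilon m$ sites. Let $\mathcal H_0$ be $\mathcal H$ with the sites of $S$ removed, and fix a unit vector $\xi_0\in\mathcal H_0$. Define an isometry
$$j:\mathcal H_0\to\mathcal H\otimes\overline{\mathcal H},\qquad j\xi=\Omega^{\otimes S}\otimes\xi\otimes\overline{\xi_0}.$$
For $X\in\mathcal M\otimes B(\mathcal H)$ we have $\|\mathsf E_S(X)\|=\|j^*(X\otimes1)j\|$, where $j$ also denotes $1\otimes j$.

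On the range of $j$ we have $\nu_1\le2\varepsilon m$. By (1.4), each of $\mathcal U\otimes1$ and $\mathcal U^*\otimes1$ changes $\nu_1$ by at most one. Since $2\varepsilon m+2q\le m/n$, we may insert $Q_1$ on both sides of each of the $2q$ factors in $j^*((\mathcal U^*\mathcal U)^q\otimes1)j$. Lemma 1.1(3) then gives
$$\|\mathsf E_S((\mathcal U^*\mathcal U)^q)\|\le(C_0\rho(u))^{2q}.$$
The spectral projection in question is at most $(2C_0\rho(u))^{-2q}(\mathcal U^*\mathcal U)^q$, so it is thin. The proof for $\mathcal V\mathcal V^*$ is the same. ∎

**Lemma 2.2.** *Let $f$ be the spectral projection of $\mathcal V\mathcal V^*$ for $(2C_0\sqrt n\,|v|^2,\infty)$. If $p\in\mathcal M\otimes B(\mathcal H)$ is thin on $K_1$, then $\|pf\|\le n^{-1/2}$.*

*Likewise, let $e$ be the spectral projection of $\mathcal U^*\mathcal U$ for $(2C_0\sqrt n\,|u|^2,\infty)$. If $p'\in\mathcal M'\otimes B(\mathcal H)$ is thin on $K_2$, then $\|p'e\|\le n^{-1/2}$.*

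**Proof.** We prove the first assertion; the second is symmetric. Expand
$$p(\mathcal V\mathcal V^*)^r=\sum_\mu v_\mu\cdot pV_\mu ,$$
where $v_\mu=v_{j_1}v_{j_2}^*\cdots v_{j_{2r}}^*$ and $V_\mu$ is the same word in the $V_j$. The $pV_\mu$ lie in $\mathcal M\otimes B(\mathcal H)$ and the $v_\mu$ lie in its commutant. Lemma 0.2 gives
$$\|p(\mathcal V\mathcal V^*)^r\|^2\le|v|^{4r}\,\|[p]\,R\|,\qquad R=([V][V]^*)^r,$$
where $[p]\xi=p\xi p$. By the definition of $f$,
$$\|pf\|^2\le(2C_0\sqrt n)^{-2r}\,\|[p]\,R\|.\tag{2.2}$$

Let $H_a=1_{\{\nu_1>a\}}$. The operator $[V]$ is a sum of operators each acting on at most $2L$ sites of $K_1$. By (1.4), $H_a[V]=H_a[V]H_{a-2L}$, and the same holds for $[V]^*$. Since $4rL\le\varepsilon m$, Lemma 1.1(2) applies to each of the $2r$ factors of $R$:
$$\|H_{2\varepsilon m}R\|\le(C_0\sqrt n)^{2r}.\tag{2.3}$$

For the complementary part we use the identity
$$1-H_{2\varepsilon m}=\sum_SE_S\prod_{s\notin S}(1-E_s),$$
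where $S$ runs over the sets that omit at most $2\varepsilon m$ sites. By (1.1) there are at most $(e/2\varepsilon)^{2\varepsilon m}\le2^{m/(8n)}$ such sets.

Suppose that $\xi=E_S\xi$ in $L_2(\mathcal M\otimes B(\mathcal H))$. Then $\xi$ commutes with the Weyl unitaries at the sites of $S$, so
$$\|p\xi p\|_2^2\le{\rm tr}(p\,\xi\xi^*)={\rm tr}(\mathsf E_S(p)\,\xi\xi^*)\le4^{-m/(4n)}\|\xi\|_2^2 .$$
Summing over $S$, we get $\|[p](1-H_{2\varepsilon m})\|\le2^{-m/(8n)}$. Together with (2.3), Lemma 1.1(1) and (1.2), this yields
$$\|[p]R\|\le(C_0\sqrt n)^{2r}+2^{-m/(8n)}(C_0n)^{2r}\le2\,(C_0\sqrt n)^{2r}.$$
By (2.2) and (1.1), $\|pf\|^2\le2\cdot4^{-r}\le1/n$. ∎

We come to the main inequality of the paper.

**Theorem 2.3.** *Let $C=4C_0^{3/2}$. For every von Neumann algebra $\mathcal M$ in standard form, and all $u_1,\dots,u_n\in\mathcal M$ and $v_1,\dots,v_n\in\mathcal M'$,*
$$\Big\|\sum_{i,j}u_iv_j\otimes U_iV_j\Big\|\le C\sqrt n\,\big(\rho(u)\,|v|+|u|\,\rho(v)\big).\tag{2.4}$$
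*In particular, if $(u_i)$ and $(v_j)$ are contractions in two commuting $C^*$-algebras, then*
$$\Big\|\sum_{i,j}u_iv_j\otimes U_iV_j\Big\|\le2Cn^{3/2}.\tag{2.5}$$

**Proof.** The operator to be estimated is $\mathcal U\mathcal V$. Let $p,p'$ be the two thin projections of Lemma 2.1, and let $e,f$ be as in Lemma 2.2. By (2.1) and Lemma 2.2,
$$\|\mathcal Uf\|\le\|\mathcal U(1-p)\|+\|\mathcal U\|\,\|pf\|\le2C_0\rho(u)+\sqrt{C_0}\,|u|\le3C_0\rho(u).$$
In the same way $\|e\mathcal V\|\le3C_0\rho(v)$. We have $(1-f)\mathcal V=\mathcal V(1-\tilde f)$, where $\tilde f$ is the corresponding spectral projection of $\mathcal V^*\mathcal V$. Hence also $\|e(1-f)\mathcal V\|\le3C_0\rho(v)$.

Now write
$$\mathcal U\mathcal V=\mathcal Uf\cdot\mathcal V+\mathcal U\cdot e(1-f)\mathcal V+\mathcal U(1-e)\cdot(1-f)\mathcal V .$$
By (2.1), the first two terms have norm at most $3C_0^{3/2}\sqrt n\,\rho(u)|v|$ and $3C_0^{3/2}\sqrt n\,|u|\rho(v)$. By the definitions of $e$ and $f$, the third has norm at most $2C_0\sqrt n\,|u|\,|v|$. This proves (2.4).

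For (2.5), we may assume that the two algebras act on a separable Hilbert space $H$. On $H\otimes\ell_2\otimes\ell_2$ let $\mathcal M=W^*(1,u)\,\overline\otimes\,B(\ell_2)\otimes1$. This algebra and its commutant are properly infinite, so it acts standardly. Now apply (2.4), using $|u|\le\rho(u)\le\sqrt n$ and the same bound for $v$. ∎

## §3. The distance to the subspaces of $C^*(F_\infty)$.

Choose matrices $g_1^{(k)},\dots,g_n^{(k)}$ of norm at most $3$ that converge in $*$-moments to $(c_1,\dots,c_n)$. Let $(U^{(k)},V^{(k)})$ be as in Proposition 1.2, and put
$$x_{ij}=\bigoplus_kg_i^{(k)}\otimes g_j^{(k)},\qquad y_{ij}=\bigoplus_kU_i^{(k)}V_j^{(k)}.$$

The next lemma compares two sequences of matrix models with the same limit. This method comes from the study of $B(H)\otimes B(H)$ (see [JP], [P4]).

**Lemma 3.1.** *Let $E$ be an operator space with basis $(\epsilon_{ij})_{i,j\le n}$, and let $\kappa$ be the c.b. norm of the map $\epsilon_{ij}\mapsto x_{ij}$. Then*
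$$n^2\le\kappa\,d_f(E)\,\sup_k\Big\|\sum\epsilon_{ij}\otimes U_i^{(k)}V_j^{(k)}\Big\|_{\min}.$$

**Proof.** Let $\mathcal N=W^*(c)\,\overline\otimes\,W^*(c)$ act on $L_2(\mathcal N)$, with trace vector $\hat1$ and conjugation $J$.

The families $(g_i^{(k)}\otimes1,1\otimes g_j^{(k)})$ generate a copy of $\mathcal N$ in a tracial ultraproduct of matrix algebras. Compose the block diagonal expectation, the quotient map onto the ultraproduct, and the trace preserving expectation onto that copy. This gives a unital completely positive map
$$\theta_1:B(H_1)\to\mathcal N,\qquad\theta_1(x_{ij})=c_i\otimes c_j,$$
where $H_1$ is the space on which the $x_{ij}$ act.

The moments of a circular system are real. So, by Proposition 1.2, the same construction gives a unital completely positive map
$$\theta_2:B(H_2)\to J\mathcal NJ,\qquad\theta_2(y_{ij})=J(c_i\otimes c_j)J.$$
The two ranges commute. Hence $a\otimes b\mapsto\langle\theta_1(a)\theta_2(b)\hat1,\hat1\rangle$ is a state on $B(H_1)\otimes_{\max}B(H_2)$. Its value at $\sum x_{ij}\otimes y_{ij}$ is $n^2$. By Proposition 0.1,
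$$n^2\le\Big\|\sum x_{ij}\otimes y_{ij}\Big\|_M\le\kappa\Big\|\sum\epsilon_{ij}\otimes y_{ij}\Big\|_M\le\kappa\,d_f(E)\Big\|\sum\epsilon_{ij}\otimes y_{ij}\Big\|_{\min}.\qquad∎$$

**Theorem 3.2.** *There is a numerical constant $c>0$ with the following property. Let $A,B$ be $C^*$-algebras, and let $\alpha$ be any $C^*$-norm on $A\otimes B$. Let $E\subset A$ and $F\subset B$ be $n$-dimensional subspaces, and let $E\otimes_\alpha F$ denote their tensor product as a subspace of $A\otimes_\alpha B$. Then*
$$d_f(E\otimes_\alpha F)\ge\frac{c\sqrt n}{d_{cb}(E,\ell_1^n)\,d_{cb}(F,\ell_1^n)}.\tag{3.1}$$
*When $A=B=\mathscr C$, we have for every $\alpha$*
$$c\sqrt n\le d_f(\ell_1^n\otimes_\alpha\ell_1^n)\le\sqrt n.\tag{3.2}$$

**Proof.** We take $c=1/(18C)$ and may assume $n\ge2$. Choose bases $(a_i)$ of $E$ and $(b_j)$ of $F$ consisting of contractions, such that the maps $a_i\mapsto z_i$ and $b_j\mapsto z_j$ have c.b. norms $\lambda=d_{cb}(E,\ell_1^n)$ and $\lambda'=d_{cb}(F,\ell_1^n)$.

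Apply Lemma 3.1 with $\epsilon_{ij}=a_i\otimes b_j$. Since $\alpha$ dominates the minimal norm, $\kappa\le9\lambda\lambda'$. By (2.5), the supremum in that lemma is at most $2Cn^{3/2}$. This proves (3.1).

For the upper bound in (3.2), let $Z={\rm span}(z_iz_{n+j}\mid i,j\le n)\subset\mathscr C$. The map $z_iz_{n+j}\mapsto z_i\otimes z_j$ is the restriction of a $*$-homomorphism, so it is completely contractive. Conversely, let $t_{ij}$ be matrices and put $h_i=\sum_jz_j\otimes t_{ij}$. Then
$$\Big\|\sum z_iz_{n+j}\otimes t_{ij}\Big\|\le\sqrt n\,\Big\|\sum e_{i1}\otimes h_i\Big\|\le\sqrt n\,\Big\|\sum z_i\otimes h_i\Big\|_{\min}.$$
Hence $d_{cb}(\ell_1^n\otimes_\alpha\ell_1^n,Z)\le\sqrt n$. ∎

**Remark.** Up to a numerical factor, the best embedding of $\ell_1^n\otimes_\alpha\ell_1^n$ into $\mathscr C$ is therefore the one that replaces the two commuting families of generators by two free families.

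**Theorem 3.3.** *With the same constant $c$,*
$$c\,n^{1/4}\le d_f(OH_n\otimes_{\min}OH_n)\le n^{1/4}.$$

**Proof.** The upper bound follows from (0.1) and Proposition 0.1(3).

For the lower bound, let $n\ge2$ and apply Lemma 3.1 with $\epsilon_{ij}=T_i\otimes T_j$. Each map $T_i\mapsto g_i^{(k)}$ has c.b. norm at most $3\sqrt n$, so $\kappa\le9n$.

Now use (2.4) with $\mathcal M=B(H)\otimes1$ on $H\otimes\overline H$, placing one copy of $(T_i)$ in $\mathcal M$ and the other in $\mathcal M'$. Here $|u|=|v|=1$ and $\rho(u)=\rho(v)=n^{1/4}$. So the supremum in Lemma 3.1 is at most $2Cn^{3/4}$, and $d_f(OH_n\otimes_{\min}OH_n)\ge n^{1/4}/(18C)$. ∎

**Corollary 3.4.** *The class of operator spaces that embed locally into $\mathscr C$ is stable neither under the minimal tensor product nor under the operator space projective tensor product. More precisely,*
$$c\sqrt n\le\sup\{d_f(E\otimes_{\min}F)\mid E,F\subset\mathscr C,\ \dim E=\dim F=n\}\le\sqrt n,$$
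*and $c\sqrt n\le d_f(\ell_\infty^n\,\widehat\otimes\,\ell_\infty^n)\le\sqrt n$.*

**Proof.** The first estimate follows from (3.2) and (0.1). The second follows from Proposition 0.1(3), because $(\ell_\infty^n\,\widehat\otimes\,\ell_\infty^n)^*=\ell_1^n\otimes_{\min}\ell_1^n$. By the same duality, $d_f(\ell_\infty^n)=1$. ∎

## §4. Applications to $C^*$-algebras and groups.

**Corollary 4.1.** *We have $d_f(\mathscr C\otimes_\alpha\mathscr C)=\infty$ for every $C^*$-norm $\alpha$. If a discrete group $G$ contains $F_2\times F_2$, then $d_f(C^*(G))=\infty$. None of these algebras is completely isomorphic to a subspace of a $C^*$-algebra with the LLP.*

**Proof.** The first assertion follows from (3.2). The group $G$ contains $F_\infty\times F_\infty$, so $C^*(G)$ contains $\mathscr C\otimes_{\max}\mathscr C$. Finally, a $C^*$-algebra with the LLP has $d_f=1$. ∎

**Remark.** Let $q:\mathscr C\to\mathscr C\otimes_\alpha\mathscr C$ be a surjective $*$-homomorphism. By (3.2), every linear lifting of $\ell_1^n\otimes_\alpha\ell_1^n$ through $q$ has c.b. norm at least $c\sqrt n$. Conversely, lift the $2n$ generators to contractions and take their products. The last computation in the proof of Theorem 3.2 shows that this lifting has c.b. norm at most $\sqrt n$. This is the quantitative form of the theorem of [I2] and [R1] announced in the introduction.

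For algebras with the LLP we obtain a complete answer. We use Roydor's theorem [R3, Theorem A.cb]: if a separable unital $C^*$-algebra has the LLP and is not nuclear, then it contains a $(1+\delta)$-completely isomorphic copy of each finite dimensional subspace of $\mathscr C$, for every $\delta>0$.

**Corollary 4.2.** *Let $A,B$ be separable unital $C^*$-algebras with the LLP, and let $\alpha$ be a $C^*$-norm on $A\otimes B$. Then $A\otimes_\alpha B$ embeds locally into $\mathscr C$ if and only if $A$ or $B$ is nuclear.*

**Proof.** If one factor is nuclear, then $\alpha$ is the minimal norm and (0.1) applies. Otherwise both algebras contain the spaces $\ell_1^n$ uniformly, and (3.1) gives $d_f(A\otimes_\alpha B)=\infty$. ∎

Finally, the obstruction already appears in small dimension.

**Corollary 4.3.** *Let $A=C^*(F_2)\otimes_\alpha C^*(F_2)$, and let*
$$X={\rm span}(1,\ z_1\otimes1,\ z_2\otimes1,\ 1\otimes z_1,\ 1\otimes z_2)\subset A.$$
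*Then $d_f(X)>1$. Consequently, $\ell_1^k\otimes_{\min}\ell_1^n$ embeds locally into $\mathscr C$ if and only if $\min(k,n)\le2$.*

**Proof.** We use Pisier's linearization argument [P5]. Suppose that $d_f(X)=1$. By Proposition 0.1(2), the natural unital map
$$X\otimes_{\min}B(\ell_2)\to A\otimes_MB(\ell_2)$$
is contractive. It is completely contractive, because $M_h(B(\ell_2))\cong B(\ell_2)$ for every $h$.

Represent the target faithfully on a Hilbert space, and extend the map to a unital completely positive map on $A\otimes_{\min}B(\ell_2)$. Let $x$ be one of the five unitaries spanning $X$, and let $w\in B(\ell_2)$ be unitary. The extension sends $x\otimes w$ to a unitary, so $x\otimes w$ lies in its multiplicative domain. These elements generate $A\otimes_{\min}B(\ell_2)$, so the extension is a $*$-homomorphism.

Hence the two norms agree on $A\otimes B(\ell_2)$, and $d_f(A)=1$. This contradicts (3.1), since $C^*(F_2)$ contains $\mathscr C$.

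For the last assertion, note that $\ell_1^3\cong{\rm span}(1,z_1,z_2)$ completely isometrically. Thus $\ell_1^3\otimes_{\min}\ell_1^3$ contains $X$ when $\alpha=\min$. On the other hand, $\ell_1^2\cong{\rm span}(1,z_1)$ lies in a commutative $C^*$-algebra, so (0.1) settles the case $\min(k,n)\le2$. ∎
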